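\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\Core{\mathcal C}
\def\Dom{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\L{\mathscr L}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\def\vr{\varrho}
\def\minus{\backslash}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Resolvents of elliptic wedge operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

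\begin{abstract}
We determine when a closed extension of an elliptic operator on a manifold with an edge has a regular domain and a sector of minimal growth. The operator may have any order, and nothing is assumed about its indicial roots. The boundary condition need not be invariant under dilations, provided that its dilates vary slowly along the edge. The criterion contains the known ray conditions for smooth boundaries and for conic points, and it leads to Weyl's law and to completeness of eigenfunctions. An example shows that the bound on the rate of variation is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Seeley's construction of complex powers \cite{Seeley67} starts from a sector in which the resolvent decays like $|\lambda|^{-1}$, and so do the theories of the heat equation and of eigenfunction expansions. We look for such sectors on manifolds with edge singularities. Our aim is a condition on the symbols that is necessary and sufficient for this decay together with full regularity of the domain.

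The two extreme kinds of edge are well understood. For a smooth boundary the answer is Agmon's condition \cite{Agmon,AV,Seeley69}. For conic points, Gil, Krainer and Mendoza \cite{GKM2} showed that two ray conditions suffice for every closed extension, whether or not its domain is dilation invariant. In \cite{GKM3} they studied necessity and restated the condition on the domain in terms of its limits under dilations. For general edges, resolvents have to our knowledge been constructed only for particular extensions: Friedrichs extensions of second order operators \cite{BS,KMF}, the minimal extension \cite{GKM4}, and certain realizations of Laplacians \cite{Roidos}. There is a Fredholm theory of boundary value problems for first order operators \cite{KM}, and for operators of any order with constant indicial roots \cite{MV}. A spectral theory of general realizations is the program announced in \cite{GKM4}. It meets three obstacles. The indicial roots move and branch along the edge, and may cross the critical weights. For order greater than one, domains are not stable under multiplication by functions on the edge. Finally, if the boundary condition is not dilation invariant, the model resolvent has no homogeneous principal part.

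Let $M$ be a compact manifold whose boundary fibers over a manifold $Y$, the edge, with fiber $Z$. Let $x$ be a defining function for the boundary, and let $y$ and $z$ be coordinates on $Y$ and $Z$. A wedge operator of order $m\ge1$ has, near the boundary, the form
\begin{equation}\label{Wedge}
A=x^{-m}\sum_{k+|\alpha|+|\alpha'|\le m}a_{k\alpha\alpha'}(x,y,z)(xD_x)^k(xD_y)^\alpha D_z^{\alpha'}
\end{equation}
with smooth matrix coefficients. Regular operators on manifolds with boundary are included when $Z$ is a point, and cone operators arise when $Y$ is a point. The Laplace and Dirac operators of a metric $dx^2+x^2g_Z+g_Y$ are further examples. We let $A$ act in $H=x^{-m/2}L^2_b(M;E)$. Setting $x=0$ in the coefficients and replacing $D_y$ by $\eta$ gives the normal family $A_\wedge(y,\eta)$, a family of operators on the cone over $Z$.

Near the edge, the leading terms of an element of a domain are combinations of functions $x^s\log^kx$, where $s$ is an indicial root at $y$. These terms form, locally, a vector bundle $\T$ over $Y$. A boundary condition is a smooth subbundle $\B\subset\T$, and it also determines a domain for the normal family. The dilations $\kappa_\vr$ act on $\T$ and in general move $\B$. We call the boundary condition \emph{tame} if, as $\vr\to\infty$, the subspace $\kappa_\vr^{-1}\B_y$ varies with $y$ on a scale no finer than $\vr^{-\delta}$, for some $\delta<1$. This holds for all closed extensions of cone operators, for normal boundary conditions on a smooth boundary, and for all dilation invariant subbundles. When $m=1$ it holds for every smooth subbundle. It also holds for some conditions that change type along the edge.

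The main result, Theorem~\ref{Main}, says that for a tame extension $A_\Dom$ of an elliptic wedge operator and a closed sector $\Lambda$, the following are equivalent.
\begin{itemize}
\item The domain $\Dom$ is contained in $x^{-m/2}H^m_b(M;E)$, the resolvent exists for large $\lambda\in\Lambda$, and $\|(A_\Dom-\lambda)^{-1}\|=O(|\lambda|^{-1})$.
\item The principal wedge symbol of $A$ has no eigenvalue in $\Lambda$, and, uniformly in $y$ and for large $(\eta,\lambda)$ with $\lambda\in\Lambda$,
\[
\|(A_\wedge(y,\eta)-\lambda)^{-1}\|\le C(|\eta|^m+|\lambda|)^{-1}.
\]
\end{itemize}
The last estimate amounts to the transversality of finite dimensional spaces: the limits of the dilated boundary condition must be complementary to the Cauchy data of the kernel of $A_\wedge(y,\eta)-\lambda$. When these conditions hold, the weak and strong realizations of the boundary condition coincide, the resolvent is compact, and the singular values obey Weyl's law. Sufficiency fails for $\delta=1$, even for the flat Laplacian.

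We do not use a calculus of edge operators. We construct right parametrices for $A-\lambda$ and for its adjoint, so that only differential operators need to be composed with pseudodifferential ones. We cut the critical strip into pieces of width less than $\eps$ and never separate the roots within a piece. Branching, resonances and critical roots then cost only factors $\vr^{c\eps}$, and only in error terms, where tameness gains a fixed power of $\vr$. One computation, Proposition~\ref{Transfer}, gives both the parametrix and the quasimodes that prove necessity. Several ingredients are borrowed. Symbol estimates twisted by $\kappa_\vr$ are due to Schulze \cite{Schulze}. The bundle $\T$, and the use of symbols whose $y$-derivatives lose a power of $\vr$, are due to Krainer and Mendoza \cite{KMK,KM}. Our liftings extend the map $\theta^{-1}$ of \cite{GKM1,GKM2}, and limit domains come from \cite{GKM3}.

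Section~\ref{sec-Prelim} fixes notation and lists the facts about cone operators that we need. Section~\ref{sec-Domains} introduces boundary conditions, and Section~\ref{sec-Ray} the ray conditions on the normal family. The parametrix is built in Section~\ref{sec-Param}. Section~\ref{sec-Res} contains the main theorem, its spectral consequences, and examples. The counterexample is in the appendix.

\section{Preliminaries}\label{sec-Prelim}

Let $M$ be a compact $n$-manifold with boundary, and let $\wp:\partial M\to Y$ be a fibration with closed fiber $Z$ over a closed manifold of dimension $q$. We fix a Hermitian bundle $E$, a $b$-density, and a collar $[0,1)\times\partial M$ with normal variable $x$. In the collar, $E$ and its metric are pulled back from $\partial M$, and the density is $dx/x$ times a density on $\partial M$. We omit $E$ from the notation for spaces. The space $H^k_b(M)$ consists of the sections with $k$ derivatives in $L^2_b$ along vector fields tangent to the boundary. Our Hilbert space is $H=x^{-m/2}L^2_b(M)$; any other weight is reduced to this one by conjugation with a power of $x$. We fix $\omega\in C_c^\infty([0,1))$ with $0\le\omega\le1$ and $\omega=1$ on $[0,1/2]$, and put $\omega_r(x)=\omega(rx)$.

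Let $Z^\wedge=(0,\infty)\times Z$ and $H_\wedge=x^{-m/2}L^2_b(Z^\wedge)$. Over a coordinate ball $U\subset Y$ we trivialize the fibration and $E$, absorbing the square root of a density, so that the norm of $H$ becomes that of $L^2(U;H_\wedge)$. A \emph{fiber operator} is a polynomial in $x\partial_x$ and $\partial_z$ with coefficients that are smooth in $(x,y,z)$ up to $x=0$. Then \eqref{Wedge} reads
\[
A=x^{-m}P,\qquad P=\sum_{|\alpha|\le m}x^{|\alpha|}a_\alpha(x,y)D_y^\alpha,
\]
with fiber operators $a_\alpha$ of order $m-|\alpha|$. We put
\[
A(y,\eta)=\sum x^{|\alpha|-m}a_\alpha(x,y)\eta^\alpha,\qquad
A_\wedge(y,\eta)=\sum x^{|\alpha|-m}a_\alpha(0,y)\eta^\alpha .
\]
The dilations $(\kappa_\vr u)(x,z)=\vr^{m/2}u(\vr x,z)$ are unitary on $H_\wedge$, and
\begin{equation}\label{Hom}
A_\wedge(y,\vr\eta)=\vr^m\kappa_\vr A_\wedge(y,\eta)\kappa_\vr^{-1}.
\end{equation}

The principal symbol of $A$ extends to the wedge cotangent bundle, which has the local frame $dx$, $dy$, $x\,dz$; see \cite{GKM4}. We assume throughout that $A$ is \emph{$w$-elliptic}, meaning that this extension is invertible off the zero section. Let $\Lambda$ be a closed sector, possibly a ray. We call $A$ \emph{$w$-elliptic with parameter in $\Lambda$} if the extension has no eigenvalue in $\Lambda$ off the zero section.

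Taylor expansion in $x$ gives
\begin{equation}\label{Taylor}
P=P_0+P_1+\dots+P_m+x^{m+1}\tilde P,
\end{equation}
where $\tilde P$ is a totally characteristic operator of order $m$. The operator $P_l$ is defined on $(0,\infty)\times\partial M$, is homogeneous of degree $l$ under dilations of $x$, and has order at most $l$ in $D_y$. If $L$ has order at most $l$ in $D_y$, we write $\sigma_l(L)(y,\eta)$ for its operator valued symbol of order $l$. Thus $x^mA_\wedge=\sum_l\sigma_l(P_l)$.

The operator $P_0=p(y,x\partial_x)$ acts in the fibers. The \emph{indicial roots} at $y$ are the numbers $s$ for which $p(y,s)$ is not invertible on $C^\infty(Z)$. (In \cite{GKM2} one writes $s=i\sigma$.) Each vertical strip contains finitely many. We call $\beta\in\R$ \emph{free} at $y$ if no root has real part $\beta$; this is an open condition on $y$. Let $\T_y(\beta,\beta')$ be the finite dimensional space of solutions of $P_0u=0$ of the form
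\[
u=\sum_{\beta<\Re s<\beta'}\ \sum_k c_{s,k}(z)\,x^s\log^kx .
\]
The formal adjoint of $A$ in $H$ is $A^\star=x^{-m}P^\star$, where $P^\star$ is the formal adjoint in $L^2_b$. Its indicial roots are the numbers $-\bar s$. Objects belonging to $A^\star$ carry a star.

On $Z^\wedge$ we use the spaces $H^k_b(Z^\wedge)$ defined by $x\partial_x$ and $\partial_z$, and also Schulze's spaces $\K^{k,\beta}$. For $\vr\ge1$ the latter have the norms
\begin{equation}\label{Knorm}
\|u\|_{\K^{k,\beta},\vr}=\sum_{j+|\alpha|\le k}
\Bigl\|\Bigl(\frac{\vr x}{1+\vr x}\Bigr)^{-\beta-m/2}
\frac{(x\partial_x)^j\partial_z^\alpha u}{(1+\vr x)^{j+|\alpha|}}\Bigr\|_{H_\wedge}.
\end{equation}
We omit $\vr$ when $\vr=1$. Note that $\|u\|_{\K^{k,\beta},\vr}=\|\kappa_\vr^{-1}u\|_{\K^{k,\beta}}$ and $\K^{0,-m/2}=H_\wedge$. The minimal and maximal domains of $A$ in $H$ are $\Dom_{\min}$ and $\Dom_{\max}$. Those of $A_\wedge(y,\eta)$ in $H_\wedge$ are $\Dom_{\wedge,\min}$ and $\Dom_{\wedge,\max}$.

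The following facts belong to the theory of cone operators. See \cite{Kondratiev,Schulze} for (a)--(c), \cite{Lesch,GM,GKM1,GKM4} for (d), and \cite{GM,KMK} for (e).

\begin{proposition}\label{Cone}
Fix $y$ and $\eta$, and write $A_\wedge=A_\wedge(y,\eta)$.
\begin{enumerate}[\upshape(a)]
\item If $\beta$ is free, then $P_0:x^\beta H^{k+m}_b(Z^\wedge)\to x^\beta H^k_b(Z^\wedge)$ is an isomorphism for all $k$. If $\beta<\beta'$ are free, the solutions of one and the same equation for the two weights differ by an element of $\T_y(\beta,\beta')$.
\item If $\beta>-m/2$ is free, then $\|u\|_{\K^{m,\beta}}\le C(\|A_\wedge u\|_{\K^{0,\beta-m}}+\|u\|_{H_\wedge})$ for $u\in\K^{m,\beta}$.
\item If $A$ is $w$-elliptic with parameter in $\Lambda$, $\beta$ is free, $\lambda\in\Lambda$ and $(\eta,\lambda)\ne0$, then $A_\wedge-\lambda:\K^{m,\beta}\to\K^{0,\beta-m}$ is Fredholm.
\item One has $\Dom_{\wedge,\max}\subset\K^{m,-m/2}$. For $-m/2\le\beta<m/2$, the space $\Dom_{\wedge,\max}\cap\K^{m,\beta}$ contains $\Dom_{\wedge,\min}$ with codimension $\dim\T_y(\beta,m/2)$.
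\item The pairing $\langle\phi,\psi\rangle=([P_0,\omega_r]\phi,\psi)_{L^2_b}$ does not depend on $r$ and is nondegenerate on $\T_y(\beta,\beta')\times\T^\star_y(-\beta',-\beta)$. Solutions with exponents $s$ and $s'$ are orthogonal unless $s+\bar s'=0$.
\end{enumerate}
\end{proposition}

Suppose that $\beta<\beta'$ are free over an open set. By (a), $P_0$ maps $(x^\beta+x^{\beta'})H_b^{k+m}$ onto $(x^\beta+x^{\beta'})H^k_b$ with kernel $\T_y(\beta,\beta')$. These kernels therefore form a smooth vector bundle $\T(\beta,\beta')$, the trace bundle of \cite{KMK}. Its smooth sections are smooth functions of $y$ with values in $(x^\beta+x^{\beta'})H^\infty_b$. On it $\kappa_\vr=\vr^{m/2+x\partial_x}$. Writing this power as a Cauchy integral, we get in any smooth frame
\begin{equation}\label{KappaT}
\partial_y^\alpha\kappa_\vr=O(\vr^{m/2+\beta'}),\qquad
\partial_y^\alpha\kappa_\vr^{-1}=O(\vr^{-m/2-\beta}),\qquad\vr\ge1 .
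\end{equation}
Here and below, estimates are uniform for $y$ in compact sets.

For $u\in\Dom_{\max}$ and $u'\in\Dom_{\max}^\star$ let $[u,u']_A=(Au,u')_H-(u,A^\star u')_H$. Since $(1-\omega_r)u\in\Dom_{\min}$, we have
\begin{equation}\label{GreenLimit}
[u,u']_A=\lim_{r\to\infty}([P,\omega_r]u,u')_{L^2_b}.
\end{equation}
The commutator is supported where $1/2\le rx\le1$ and has uniformly bounded coefficients. Hence
\begin{equation}\label{GreenZero}
[u,u']_A=0\quad\text{if } u\in x^\beta H^m_b\text{ and }u'\in x^{-\beta}H^m_b .
\end{equation}
Both formulas also hold for $A_\wedge(y,\eta)$, with the spaces $\K^{m,\pm\beta}$ in \eqref{GreenZero}.

\section{Closed extensions}\label{sec-Domains}

Roots may enter or leave the strip $|\Re s|<m/2$ as $y$ moves. We therefore work locally in a slightly smaller strip, which we cut into thin pieces.

Let $0<\eps<1/4$. An \emph{$\eps$-chart} is a coordinate ball $U$ as above, together with numbers
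\[
-\gamma=\gamma_0<\gamma_1<\dots<\gamma_J=\gamma,\qquad
m/2-\eps<\gamma<m/2,\qquad\gamma_j-\gamma_{j-1}<\eps,
\]
that are free at every point of $U$. Every point lies in an $\eps$-chart for every $\eps$. The numbers $-\gamma_j$ give a chart for $A^\star$. We write
\[
\T=\T(-\gamma,\gamma)=\bigoplus_j\T_j,\qquad \T_j=\T(\gamma_{j-1},\gamma_j),\qquad \mu_j=\tfrac12(\gamma_{j-1}+\gamma_j).
\]
We fix a frame of each $\T_j$, identify sections with their coordinate vectors, and set
\[
|\phi|_\vr=\sum_j\vr^{-m/2-\mu_j}|\phi_j|,\qquad
\F^\mu_\eps=(x^{\mu-\eps}+x^{\mu+\eps})H^\infty_b(Z^\wedge).
\]
The operator $\vr^{m/2+\mu}\kappa_\vr^{-1}$ is $O(\vr^\eps+\vr^{-\eps})$ on $\F^\mu_\eps$ for all $\vr>0$. The letter $c$ will denote constants that depend only on $m$.

The leading terms in $\T$ must be completed to approximate solutions.

\begin{definition}\label{Lifting}
A \emph{lifting} in an $\eps$-chart is an operator $\E=\E_0+\dots+\E_m$ on sections of $\T$, with $\E_0\phi=\phi$ and
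\[
\E_k\phi=\sum_{|\alpha|\le k}e_{k\alpha}(y)D_y^\alpha\phi ,
\]
such that the restriction of $e_{k\alpha}$ to $\T_j$ is smooth in $y$ with values in $\F_\eps^{\mu_j+k}$, and
\begin{equation}\label{Graded}
\sum_{l+i=k}P_l\E_i=0\qquad\text{for }0\le k\le m .
\end{equation}
Its model is $\E_\wedge(y,\eta)=\sum_k\sigma_k(\E_k)(y,\eta)$.
\end{definition}

Liftings exist near each point of a chart. Indeed, choose $\eps'\in[\eps/2,\eps]$ so that all numbers $\mu_j+k\pm\eps'$ are free near that point. By Proposition~\ref{Cone}(a), $P_0$ has a right inverse on each $\F^{\mu_j+k}_{\eps'}$ that is smooth in $y$. Since $P_l$ maps $\F^\mu_{\eps'}$ into $\F^{\mu+l}_{\eps'}$, we can solve \eqref{Graded} recursively. Liftings are not unique when the real parts of two roots differ by nearly an integer. The choice of one corresponds to the choice of a Dirichlet system on a smooth boundary.

\begin{lemma}\label{Key}
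Let $\vr\ge1$ and give $\T_y$ the norm $|\cdot|_\vr$.
\begin{enumerate}[$(i)$]
\item The map $\omega_\vr e_{k\alpha}$ has norm $O(\vr^{-k+\eps})$ with respect to $\|\cdot\|_{\K^{m,-\gamma},\vr}$.
\item There is a finite decomposition
\[
A\omega_\vr\E=\sum_d\sum_{|\alpha|\le d}\ell_{d\alpha}(y,\vr)D_y^\alpha,
\qquad
\sum_d\sum_{|\alpha|=d}\ell_{d\alpha}\eta^\alpha=A_\wedge(y,\eta)\,\omega_\vr\E_\wedge(y,\eta),
\]
in which $\ell_{d\alpha}:\T_y\to H_\wedge$ has norm $O(\vr^{m-d+\eps})$.
\end{enumerate}
The same bounds hold after any number of derivatives $\partial_y$ and $\vr\partial_\vr$.
\end{lemma}

\begin{proof}
We have $\kappa_\vr^{-1}\omega_\vr=\omega\kappa_\vr^{-1}$. Multiplication by $\omega$ maps $\F_\eps^{\mu_j+k}$ into $\K^{m,-\gamma}$ if $k\ge1$, and it maps $(x^{\gamma_{j-1}}+x^{\gamma_j})H_b^\infty$ into the same space. This gives $(i)$. By \eqref{Taylor} and \eqref{Graded},
\[
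P\omega_\vr\E=\sum_{l,i}[P_l,\omega_\vr]\E_i+\sum_{l+i>m}\omega_\vr P_l\E_i+\sum_ix^{m+1}\tilde P\omega_\vr\E_i .
\]
Assign the degree $d=l+i$ to the terms of the first two sums, and $d=m+1+i$ to those of the third. The order in $D_y$ is at most $d$, and it is less than $d$ in the third sum. The symbols $\sigma_l(P_l)$ and $\sigma_i(\E_i)$ also satisfy \eqref{Graded}, so the terms of order exactly $d$ add up to $x^mA_\wedge\omega_\vr\E_\wedge$.

Up to a bounded factor, each coefficient on $\T_j$ is a sum of products $\psi(\vr x)f$, with $f\in\F_\eps^{\mu_j+d}$ and $\psi\in C_c^\infty([0,1))$. Either $\psi$ vanishes near $0$ or $d>m$. In both cases $x^{-m}\psi$ maps $\F_\eps^{\mu_j+d}$ into $H_\wedge$. Applying the unitary $\kappa_\vr^{-1}$ shows that $x^{-m}\psi(\vr x)f$ has norm $O(\vr^{m}\vr^{-m/2-\mu_j-d+\eps})$. The derivatives have the same form.
\end{proof}

In particular, $\omega\E\phi\in\Dom_{\max}\cap x^{-\gamma}H^m_b$ for $\phi\in C_c^\infty(U;\T)$. We call liftings $\E$ for $A$ and $\E^\star$ for $A^\star$ \emph{dual} if
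\begin{equation}\label{Dual}
\begin{aligned}
{}[\omega\E\phi,\omega\E^\star\psi]_A&=\int\langle\phi,\psi\rangle\,dy
&&\text{for }\phi\in C_c^\infty(U;\T),\ \psi\in C_c^\infty(U;\T^\star),\\
[\omega\E_\wedge\phi,\omega\E_\wedge^\star\psi]_{A_\wedge(y,\eta)}&=\langle\phi,\psi\rangle
&&\text{for }\phi\in\T_y,\ \psi\in\T_y^\star .
\end{aligned}
\end{equation}

\begin{lemma}\label{DualExists}
Let $\E$ be a lifting in an $\eps$-chart, with $\eps$ small. Near any point of the chart, now regarded as a $(2m+1)\eps$-chart, $\E$ has a dual.
\end{lemma}

\begin{proof}
Start with any lifting $\E^\star$. Let $\phi$ and $\psi$ be sections of summands with midpoints $\mu$ and $\nu$, and put
\[
G_k(r)=\sum_{l+i+i'=k}([P_l,\omega_r]\E_i\phi,\E^\star_{i'}\psi)_{L^2_b}.
\]
Scaling gives $G_k(r)=O(r^{-\mu-\nu-k}(r^{2\eps}+r^{-2\eps}))$ for all $r>0$. As $\mu+\nu>-m$, the terms with $k>m$ do not contribute to the limit \eqref{GreenLimit}, and neither does $\tilde P$.

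For $k\le m$, $G_k$ does not depend on $r$. Indeed, $\chi=\omega_r-\omega_{r'}$ has compact support in $(0,\infty)$, so
\[
G_k(r)-G_k(r')=\sum(\chi\E_i\phi,P_l^\star\E^\star_{i'}\psi)-\sum(\chi P_l\E_i\phi,\E^\star_{i'}\psi),
\]
and both sums vanish by \eqref{Graded}. Consequently $G_k=0$ unless $|\mu+\nu+k|\le2\eps$.

Integrating by parts in $y$ and using Proposition~\ref{Cone}(e), we obtain $G_k=\int\langle\phi,N_k\psi\rangle dy$. Here $N_0=1$, and $N_k$ is a differential operator on $\T^\star$ of order at most $k$. It maps the summand with midpoint $\nu$ into those with midpoints within $2\eps$ of $\nu+k$. The same computation with top order symbols shows that the second pairing in \eqref{Dual} equals $\sum_{k\le m}\langle\phi,\sigma_k(N_k)\psi\rangle$.

Put $N_0'=1$ and $N'_k=-\sum_{i=1}^kN_iN'_{k-i}$, and replace $\E^\star_k$ by $\sum_i\E^\star_iN'_{k-i}$. This preserves \eqref{Graded} and the bound on the orders. The new coefficients lie in $\F^{\nu+k}_{(2m+1)\eps}$, and the new $N_k$ vanish for $1\le k\le m$.
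\end{proof}

We now introduce boundary conditions.

\begin{definition}\label{TameBundle}
Let $0\le\delta<1$. A smooth subbundle $\B\subset\T(\beta,\beta')$ is \emph{$\delta$-tame} if, in a smooth local frame, the orthogonal projection $\Pi_\vr(y)$ onto $\kappa_\vr^{-1}\B_y$ satisfies
\[
|\partial_y^\alpha\Pi_\vr(y)|\le C_\alpha\vr^{\delta|\alpha|}\qquad\text{for all }\alpha\text{ and all }\vr\ge1 .
\]
\end{definition}

The next lemma shows, among other things, that the frame does not matter.

\begin{lemma}\label{Proj}
Let $V\subset\C^N$ be a subspace depending smoothly on some variables, with orthogonal projection $\Pi$. Attach a number $\theta_i\ge1$ to each variable. At a given point the following hold, with constants $C'_\alpha$ that depend only on the $C_\alpha$.
\begin{enumerate}[$(i)$]
\item If $V$ is the range of an injective matrix $F$ with $|(\partial^\alpha F)\xi|\le C_\alpha\theta^\alpha|F\xi|$ for all $\alpha$ and $\xi$, then $|\partial^\alpha\Pi|\le C'_\alpha\theta^\alpha$.
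\item If $|\partial^\alpha\Pi|\le C_\alpha\theta^\alpha$, and $g$ is an invertible matrix with $|\partial^\alpha g|\,|g^{-1}|\le C_\alpha K$ for all $\alpha$, where $K\ge1$, then the projection $\Pi'$ onto $gV$ satisfies $|\partial^\alpha\Pi'|\le C'_\alpha K^{|\alpha|}\theta^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, multiply $F$ on the right by a constant matrix to make it isometric at the point, and differentiate $\Pi=F(F^*F)^{-1}F^*$. For $(ii)$, apply $(i)$ to $g\Pi F_0$, where $F_0$ is an orthonormal basis of $V$ at the point.
\end{proof}

Let $\B^\perp\subset\T^\star$ be the annihilator of $\B$. Since $\langle\kappa_\vr\phi,\kappa_\vr\psi\rangle=\vr^m\langle\phi,\psi\rangle$, we have $\kappa_\vr^{-1}\B^\perp=(\kappa_\vr^{-1}\B)^\perp$. Hence $\B^\perp$ is $\delta$-tame when $\B$ is.

Given a chart, dual liftings, and $\B\subset\T$, let $\Core$ be the space of sections
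\[
\omega\E\phi+w,\qquad\phi\in C_c^\infty(U;\B),\quad w\in\Dom_{\max}\cap x^\gamma H^m_b(M),
\]
where $w$ has compact support in $[0,1)\times\wp^{-1}(U)$. Define $\Core^\star$ in the same way from $A^\star$, $\E^\star$ and $\B^\perp$. By \eqref{GreenZero} and \eqref{Dual}, $[\Core,\Core^\star]_A=0$.

\begin{definition}\label{TameExt}
Let $A_\Dom$ be a closed extension, $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$, and let $\Dom^*$ be the domain of its Hilbert space adjoint. We call $A_\Dom$ \emph{tame} if $Y$ is covered by charts with the following data: a number $\delta<1$ such that the chart is an $\eps$-chart with $\eps\le c_0(1-\delta)$, a pair of dual liftings, and a $\delta$-tame subbundle $\B\subset\T$, such that
\[
\Core\subset\Dom\qquad\text{and}\qquad\Core^\star\subset\Dom^* .
\]
Here $c_0>0$ is a small constant, depending only on $m$, that is fixed in Section~\ref{sec-Param}.
\end{definition}

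The first inclusion says that $\Dom$ contains the smooth elements that satisfy the boundary condition. The second says that every element of $\Dom$ satisfies it weakly. The adjoint of a tame extension is tame. The following proposition supplies examples.

\begin{proposition}\label{Existence}
Let $-m/2<\beta_-\le\beta_+<m/2$ be free at all points of $Y$, and let $\B^\circ\subset\T(\beta_-,\beta_+)$ be a smooth subbundle over $Y$.
\begin{enumerate}[$(i)$]
\item If $\B^\circ$ is $\delta$-tame for some $\delta<1$, then there is a tame extension with $\B=\B^\circ\oplus\T(\beta_+,\gamma)$ in each chart.
\item Suppose that near each point there are free numbers $\beta_-=\beta_0<\dots<\beta_k=\beta_+$ with $\beta_i-\beta_{i-1}<1$, such that the spaces $\B^\circ_y\cap\T_y(\beta_i,\beta_+)$ have constant dimension. Then $\B^\circ$ is $\delta$-tame for some $\delta<1$.
\end{enumerate}
The hypothesis of $(ii)$ holds if $\B^\circ$ is $\kappa$-invariant. It holds for every $\B^\circ$ if $\beta_+-\beta_-<1$, and in particular if $m=1$.
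\end{proposition}

\begin{proof}
$(i)$ Take $\eps$ small in terms of $m$ and $\delta$. Cover $Y$ by finitely many $\eps$-charts that have $\beta_\pm$ among the $\gamma_j$ and carry liftings $\E^{(i)}$. With a subordinate partition of unity put $\E^\circ\phi=\sum\E^{(i)}(\chi_i\phi)$ for sections of $\T(\beta_-,\beta_+)$. Let $\Dom$ be the graph closure of
\[
\omega\E^\circ C^\infty(Y;\B^\circ)+\bigl(\Dom_{\max}\cap x^{\beta_+}H^m_b\bigr).
\]
Near any point $y_0$, take a chart whose subdivision of $[\beta_-,\beta_+]$ refines those of all the charts with $y_0\in\supp\chi_i$. The equations \eqref{Graded} are linear and invariant. So $\E^\circ$ is the restriction of a lifting $\E$ in this chart, regarded as a $2\eps$-chart. Choose a dual by Lemma~\ref{DualExists}.

If $\phi$ is a section of $\T(\beta_+,\gamma)$, then $\omega\E\phi\in x^{\beta_+}H^m_b$. Hence $\Core\subset\Dom$. Since $\B^\perp\subset\T^\star(-\beta_+,\gamma)$, each $u'\in\Core^\star$ lies in $x^{-\beta_+}H_b^m$, and \eqref{GreenZero} shows that it is orthogonal to $\Dom_{\max}\cap x^{\beta_+}H^m_b$. Let $\chi\in C_c^\infty(U)$ equal $1$ near the projection of $\supp u'$. Then $[\omega\E^\circ\phi,u']_A=[\omega\E\chi\phi,u']_A=0$ for $\phi\in C^\infty(Y;\B^\circ)$. Thus $u'\in\Dom^*$.

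$(ii)$ Choose a smooth complement of each intersection in the preceding one. It is the graph of a map from a subbundle $\B_i\subset\T(\beta_{i-1},\beta_i)$ into $\T(\beta_i,\beta_+)$. So $\B^\circ=(1+N)\bigoplus\B_i$, where $N$ is smooth and maps $\T(\beta_{i-1},\beta_i)$ into $\T(\beta_i,\beta_+)$. By \eqref{KappaT} and Lemma~\ref{Proj}$(ii)$ with $g=\kappa_\vr^{-1}$, the bundle $\B_i$ is $(\beta_i-\beta_{i-1})$-tame. Again by \eqref{KappaT}, the nilpotent matrix $\kappa_\vr^{-1}N\kappa_\vr$ is bounded with all derivatives. Now apply the same lemma with $g=1+\kappa_\vr^{-1}N\kappa_\vr$. Compactness of $Y$ gives a single $\delta<1$.

A $\kappa$-invariant bundle is the sum of its intersections with the $\T(\beta_{i-1},\beta_i)$. Their dimensions are upper semicontinuous with constant sum, hence locally constant.
\end{proof}

\begin{remark}\label{Special}
If $\pm m/2$ are free over $Y$, as in \cite{KM}, one may take $\T(\beta_-,\beta_+)$ to be the whole trace bundle. Otherwise, roots may cross the lines $\Re s=\pm m/2$ in any manner.

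Suppose that $Y$ is a point, and choose $\gamma$ so that no root has $\gamma\le|\Re s|<m/2$. The map $\theta^{-1}$ of \cite[Section 6]{GKM2}, continued up to degree $m$, is a lifting. Every closed extension has a domain $\Dom_{\min}\oplus\omega\E\B$ and is tame.

Suppose that $Z$ is a point and $A$ is a regular operator. Then $\T$ is the bundle of classical Cauchy data. A normal system of boundary operators can be completed to a Dirichlet system, whose inverse extends to a lifting. The boundary condition then becomes a $\kappa$-invariant subbundle.
\end{remark}

Finally we attach domains to the normal family. In a given chart let
\[
X=\K^{m,\gamma},\qquad X'=\K^{0,\gamma-m}.
\]
Note that $H_\wedge$ is dense in $X'$.

\begin{lemma}\label{Cauchy}
Every $u\in\K^{m,-\gamma}$ with $A_\wedge(y,\eta)u\in X'$ has a unique representation
\[
u=v+\omega\E_\wedge(y,\eta)\phi,\qquad v\in X,\quad\phi\in\T_y .
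\]
If $u\in\K^{m,\gamma_j}$, then $\phi_i=0$ for $i\le j$. Moreover, locally uniformly in $(y,\eta)$,
\begin{equation}\label{CauchyEst}
\|v\|_X+|\phi|\le C\bigl(\|A_\wedge(y,\eta)u\|_{X'}+\|u\|_{H_\wedge}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u\in\K^{m,\gamma_{j-1}}$. The operator $x^mA_\wedge-P_0$ gains a factor $x$, so $P_0\omega u\in x^{\gamma_j}L^2_b$. By Proposition~\ref{Cone}(a), $u-\omega\phi_j\in\K^{m,\gamma_j}$ for some $\phi_j\in\T_{j,y}$. Then $u-\omega\E_\wedge\phi_j$ also lies in $\K^{m,\gamma_j}$, and by Lemma~\ref{Key} it again satisfies the hypothesis. Induction on $j$ gives the representation. If $\phi_i$ is the first nonzero component of $\phi$, then $\omega\E_\wedge\phi\notin\K^{m,\gamma_i}$. This proves uniqueness and the second assertion.

At a fixed point $(y,\eta)$, the estimate follows from the open mapping theorem and Proposition~\ref{Cone}(b) with $\beta=-\gamma$. It says that the operator
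\begin{equation}\label{Mop}
X\oplus\T_y\ni(v,\phi)\mapsto(A_\wedge(y,\eta)u,u)\in X'\oplus H_\wedge
\end{equation}
is bounded below. This operator is smooth in $(y,\eta)$, so the bound is locally uniform.
\end{proof}

We call $\phi$ the \emph{Cauchy data} of $u$. For a subspace $V\subset\T_y$ let
\[
\Dom_\wedge(y,\eta;V)=(X\cap\Dom_{\wedge,\max})\oplus\omega\E_\wedge(y,\eta)V .
\]
The \emph{model domain} of a tame extension is $\Dom_\wedge(y,\eta;\B_y)$. When $Y$ is a point, it is the associated domain of \cite{GKM2}. We have
\begin{equation}\label{ModelAdjoint}
\Dom_\wedge(y,\eta;V)^*=\Dom_\wedge^\star(y,\eta;V^\perp).
\end{equation}
Indeed, the two domains in question are orthogonal by \eqref{GreenZero} and \eqref{Dual}. By Proposition~\ref{Cone}(d) and (e), their dimensions modulo the minimal domains are $\dim\T_y(\gamma,m/2)+\dim V$ and $\dim\T_y(-m/2,-\gamma)+\dim V^\perp$. These add up to $\dim\Dom_{\wedge,\max}/\Dom_{\wedge,\min}$.

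\section{Ray conditions}\label{sec-Ray}

We fix a chart of a tame extension, and first determine how the model domain behaves under dilations.

\begin{lemma}\label{Rescale}
For $\vr\ge1$ there are maps $K_\vr(y,\eta):\T_y\to X$ and automorphisms $L_\vr(y,\eta)$ of $\T_y$ such that
\begin{equation}\label{RescaleEq}
\omega\,\kappa_\vr^{-1}\E_\wedge(y,\vr\eta)\kappa_\vr=K_\vr(y,\eta)+\omega\E_\wedge(y,\eta)L_\vr(y,\eta).
\end{equation}
For bounded $\eta$, the maps $K_\vr$, $L_\vr$, $L_\vr^{-1}$ and all their derivatives in $(y,\eta)$ are $O(\vr^{c\eps})$, with $c$ independent of the number of derivatives.
\end{lemma}

\begin{proof}
Denote the left side of \eqref{RescaleEq} by $u_\vr$. By \eqref{Hom} and Lemma~\ref{Key}$(ii)$,
\[
A_\wedge(y,\eta)u_\vr=\kappa_\vr^{-1}\sum_d\sum_{|\alpha|=d}\vr^{d-m}\eta^\alpha\ell_{d\alpha}(y,\vr)\kappa_\vr .
\]
So Lemma~\ref{Key} and \eqref{KappaT} show that $u_\vr$ and $A_\wedge u_\vr$, as maps $\T_y\to H_\wedge$, are $O(\vr^{2\eps})$ with all derivatives. Lemma~\ref{Cauchy} defines $K_\vr$ and $L_\vr$. If $\mathcal M$ is the operator \eqref{Mop}, we obtain them by applying the smooth left inverse $(\mathcal M^*\mathcal M)^{-1}\mathcal M^*$ to $(A_\wedge u_\vr,u_\vr)$. They therefore obey the same bounds.

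The terms of degree zero in $u_\vr$ and $\omega\E_\wedge$ agree. Hence $u_\vr-\omega\E_\wedge$ maps $\T_j$ into $\K^{m,\mu_j+1-\eps}$. By Lemma~\ref{Cauchy}, $L_\vr-1$ maps $\T_j$ into the sum of the $\T_i$ with $\mu_i>\mu_j+1/2$. Thus $(L_\vr-1)^{2m}=0$, and $L_\vr^{-1}$ is a fixed polynomial in $L_\vr$.
\end{proof}

Put $\B_\vr(y,\eta)=L_\vr(y,\eta)\kappa_\vr^{-1}\B_y$. Then
\begin{equation}\label{DomRescale}
\kappa_\vr^{-1}\Dom_\wedge(y,\vr\eta;\B_y)=\Dom_\wedge(y,\eta;\B_\vr(y,\eta)).
\end{equation}
Tameness and Lemma~\ref{Proj}$(ii)$ show that the projection $\Pi'_\vr$ onto $\B_\vr$ satisfies
\begin{equation}\label{PiEst}
|\partial_y^\alpha\partial_\eta^{\alpha'}\Pi'_\vr(y,\eta)|\le C\vr^{\delta|\alpha|+c\eps(|\alpha|+|\alpha'|)}
\qquad\text{for bounded }\eta .
\end{equation}

Let
\[
\vr(\eta,\lambda)=(|\eta|^{2m}+|\lambda|^2)^{1/2m},\qquad
\Sph=\{(\eta,\lambda)\in\R^q\times\Lambda:\vr(\eta,\lambda)=1\}.
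\]
The set $\Sph$ is compact and connected. Let $\Gr$ be the Grassmannian of subspaces of $\T_y$ whose dimension is the rank of $\B$. The \emph{limit set} $\Omega\subset U\times\Sph\times\Gr$ consists of the limits of all convergent sequences
\begin{equation}\label{LimitSeq}
\bigl(y_k,\eta_k,\lambda_k,\B_{\vr_k}(y_k,\eta_k)\bigr),\qquad(\eta_k,\lambda_k)\in\Sph,\quad\vr_k\to\infty .
\end{equation}
For $V\subset\T_y$ consider the operator
\[
\A_V(y,\eta,\lambda):X\oplus V\to X',\qquad(v,\phi)\mapsto(A_\wedge(y,\eta)-\lambda)(v+\omega\E_\wedge(y,\eta)\phi).
\]
It depends smoothly on $(y,\eta,\lambda,V)$. This is its advantage over the model domain, which need not vary continuously when a root crosses the line $\Re s=m/2$.

Assume that $A$ is $w$-elliptic with parameter in $\Lambda$, and let $(\eta,\lambda)\in\Sph$. Then $\A_V$ is Fredholm by Proposition~\ref{Cone}(c). The operator $A_\wedge-\lambda:\Dom_\wedge(y,\eta;V)\to H_\wedge$ has the same kernel, and its range is the intersection of the range of $\A_V$ with the dense subspace $H_\wedge$. So the two operators have the same index, and they are simultaneously invertible.

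\begin{proposition}\label{RayEquiv}
If $A$ is $w$-elliptic with parameter in $\Lambda$, the following are equivalent.
\begin{enumerate}[\upshape(R1)]
\item For each compact $U'\subset U$ there are $C$ and $R$ such that, for $y\in U'$, $\lambda\in\Lambda$ and $\vr(\eta,\lambda)\ge R$, the operator $A_\wedge(y,\eta)-\lambda:\Dom_\wedge(y,\eta;\B_y)\to H_\wedge$ is invertible and
\[
\|(A_\wedge(y,\eta)-\lambda)^{-1}\|_{\L(H_\wedge)}\le C\vr(\eta,\lambda)^{-m}.
\]
\item The operator $\A_V(y,\eta,\lambda)$ is invertible for every $(y,\eta,\lambda,V)\in\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Hom} and \eqref{DomRescale}, (R1) says that for $y\in U'$, $(\eta,\lambda)\in\Sph$ and $\vr\ge R$, the operator $A_\wedge(y,\eta)-\lambda$ on $\Dom_\wedge(y,\eta;\B_\vr(y,\eta))$ has an inverse that is uniformly bounded in $\L(H_\wedge)$.

Assume (R2). The part of $\Omega$ over $U'$ is compact, so $\A_V$ is invertible on a compact neighborhood of it. For large $\vr$, all points $(y,\eta,\lambda,\B_\vr(y,\eta))$ with $y\in U'$ lie in this neighborhood. This gives (R1).

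Assume (R1), and let \eqref{LimitSeq} converge to $(y,\eta,\lambda,V)$. The limit operator has index $0$ by continuity. Given $f\in H_\wedge$, the solutions $u_k$ of the $k$th problem with right side $f$ are bounded in $H_\wedge$. By \eqref{CauchyEst}, the pairs $(v_k,\phi_k)$ are bounded. A weak limit satisfies $\phi\in V$ and $\A_V(v,\phi)=f$. So $\A_V$ has dense range, and is invertible.
\end{proof}

Condition (R2) can be restated as follows. At each point of $\Omega$, the operator $A_\wedge-\lambda$ is injective on $X$, the operator $\A_{\T_y}$ is surjective, and the Cauchy data of the kernel of $\A_{\T_y}$ form a complement of $V$ in $\T_y$. The points with $\lambda=0$, which occur when $q>0$, impose a Shapiro--Lopatinskii condition.

\section{Parametrix construction}\label{sec-Param}

The construction has three steps. We first show that functions with values in the model domains satisfy symbol estimates. We then correct them so that they satisfy the true boundary condition, and estimate the error. Finally we quantize the inverse of the normal family. Only the last step uses the ray conditions.

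In a chart of a tame extension put
\[
\tau=(1-\delta)/8,\qquad\delta_1=\delta+4\tau=1-4\tau .
\]
We choose $c_0$ in Definition~\ref{TameExt} so small that $\eps$, and each of the finitely many exponents $c\eps$ in \eqref{PiEst} and in the proof of Lemma~\ref{Symbols}, is at most $\tau$.

From now on $\vr$ stands for $\vr(\eta,\lambda)$. Let $W$ be a Hilbert space, and let $\K$ be one of $H_\wedge$, $\K^{m,-\gamma}$, $X$. We denote by $S^\nu(\K)$ the space of families $s(y,\eta,\lambda)\in\L(W,\K)$, defined for large $\lambda\in\Lambda$, smooth in $(y,\eta)$ and supported over a fixed compact subset of $U$, such that
\begin{equation}\label{SymEst}
\|\partial_y^\alpha\partial_\eta^{\alpha'}s\,w\|_{\K,\vr}\le C_{\alpha\alpha'}\vr^{\nu+\delta_1(|\alpha|-|\alpha'|)}\|w\|_W .
\end{equation}
The space $S^\nu(\T)$ is defined in the same way, with the norm $|\cdot|_\vr$. We write $\Op(s)$ for the standard quantization in $y$.

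If $s\in S^{-\nu}(H_\wedge)$ with $\nu\ge0$, then
\begin{equation}\label{CV}
\|\Op(s)\|_{L^2(\R^q;W)\to L^2(\R^q;H_\wedge)}\le C|\lambda|^{-\nu/m},
\end{equation}
where $C$ is a constant times the sum of finitely many $C_{\alpha\alpha'}$. To see this, let $t=|\lambda|^{1/m}$ and split $t^\nu s$ into parts supported in $|\eta|\ge t$ and in $|\eta|\le2t$. The first is bounded in the H\"ormander class $S^0_{\delta_1,\delta_1}$. The second is bounded in $S^0_{0,0}$ after $y$ is rescaled by $t^{\delta_1}$. Now apply the Calder\'on--Vaillancourt theorem \cite{CV}, which holds for symbols with values in operators between Hilbert spaces \cite[Section 18.6]{Hormander}.

\begin{lemma}\label{Symbols}
Let $\Gamma\subset U\times\Sph\times\Gr$ be compact. Let $(\hat v,\hat\phi)$ be a smooth function of $(y,\eta,\lambda,V)$ on a neighborhood of $\Gamma$ in $U\times\R^q\times\C\times\Gr$, with values in $\L(W,X\oplus V)$. For a number $r\ge1$ put
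\[
u(y,\eta,\lambda)=\kappa_r\bigl(\hat v+\omega\E_\wedge(y,\eta/r)\hat\phi\bigr),
\]
where $\hat v$ and $\hat\phi$ are evaluated at $(y,\eta/r,\lambda/r^m,\B_r(y,\eta/r))$. Then
\begin{equation}\label{Decomp}
u=v+\omega_\vr\E_\wedge(y,\eta)b,
\end{equation}
where $b$ has range in $\B_y$. At the points where this argument lies in $\Gamma$, the families $u$, $v$, $b$ satisfy the estimates of $S^0(\K^{m,-\gamma})$, $S^\tau(X)$, $S^\tau(\T)$, respectively, uniformly in $r$.
\end{lemma}

\begin{proof}
At these points $\vr=r$. By \eqref{PiEst} and the chain rule, each $y$-derivative of $(\hat v,\hat\phi)$ costs at most $r^{\delta+\tau}\le r^{\delta_1}$, and each $\eta$-derivative gains at least $r^{-1+\tau}\le r^{-\delta_1}$. This gives the estimates for $u$. By \eqref{RescaleEq}, the decomposition holds with
\[
b=\kappa_rL_r^{-1}\hat\phi,\qquad
v=\kappa_r(\hat v-K_rL_r^{-1}\hat\phi)+(\omega_r-\omega_\vr)\E_\wedge(y,\eta)b,
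\]
where $K_r$ and $L_r$ are evaluated at $(y,\eta/r)$. The range of $b$ lies in $\kappa_rL_r^{-1}\B_r=\B_y$. Lemma~\ref{Rescale} and \eqref{KappaT} give the estimates for $b$ and for the first term of $v$, with a loss $r^{c\eps}$. At $\vr=r$, the function $\partial_\eta^{\alpha'}(\omega_r-\omega_\vr)$ is supported where $1/2\le rx\le1$, and is $O(r^{-|\alpha'|})$ with all its $x\partial_x$-derivatives. So Lemma~\ref{Key}$(i)$ gives the estimates for the second term.
\end{proof}

Note that the estimates for $u$ itself have no loss. For a differential operator $L$ we write $L\#s=e^{-iy\eta}L(e^{iy\eta}s)$, so that $L\Op(s)=\Op(L\#s)$.

\begin{proposition}\label{Transfer}
Let $u\in S^\nu(\K^{m,-\gamma})$ have the form \eqref{Decomp}, with $v\in S^{\nu+\tau}(X)$ and $b\in S^{\nu+\tau}(\T)$. For $T\ge2$ and $\vr\ge2T$ put
\[
\tilde u=\omega_Tv+\omega_\vr\,\E\#b .
\]
Then $\tilde u-\omega_Tu\in S^{\nu-\tau}(\K^{m,-\gamma})$, and
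\[
(A-\lambda)\#\tilde u=\omega_T(A_\wedge(y,\eta)-\lambda)u+e_1+e_2,
\]
where $e_1\in S^{\nu+m-\tau}(H_\wedge)$, and $Te_2$ is bounded in $S^{\nu+m}(H_\wedge)$ independently of $T$. The statement remains true on any set of points $(\eta,\lambda)$ with $\vr\ge2T$, if only $y$-derivatives are considered in hypothesis and conclusion.
\end{proposition}

\begin{proof}
Since $\vr\ge2T$, we have $\omega_T\omega_\vr=\omega_\vr$. Thus $\tilde u-\omega_Tu=\omega_\vr g$ with $g=\E\#b-\E_\wedge b$. This is a sum of terms $\omega_\vr e_{k\alpha}\eta^{\alpha-\alpha''}D_y^{\alpha''}b$ in which $|\alpha|<k$ or $\alpha''\ne0$. By Lemma~\ref{Key}$(i)$, such a term has order
\[
(-k+\eps)+(|\alpha|-|\alpha''|)+(\nu+\tau+\delta_1|\alpha''|)\le\nu+\tau+\eps-4\tau\le\nu-\tau .
\]
This proves the first assertion. Next, $(A-\lambda)\#\tilde u-\omega_T(A_\wedge-\lambda)u$ is the sum of the five terms
\begin{gather*}
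-\lambda\omega_\vr g,\qquad
(A\omega_\vr\E)\#b-A_\wedge\omega_\vr\E_\wedge b,\qquad
[A,\omega_T]\#v,\\
\omega_T\bigl(A\#v-A(y,\eta)v\bigr),\qquad
\omega_T\bigl(A(y,\eta)-A_\wedge(y,\eta)\bigr)v .
\end{gather*}
The first lies in $S^{\nu+m-\tau}(H_\wedge)$ by what we just proved. So does the second, by the same count of orders and Lemma~\ref{Key}$(ii)$.

For the other three, let $B$ be a fiber operator of order $m-i$, and take norms in $H_\wedge$ over $x\le1/2$. Since $\gamma\ge m/2-1$, we read off from \eqref{Knorm} that
\begin{align}
\|x^{i-m}Bw\|&\le C\vr^{m-i}\|w\|_{X,\vr}&&\text{if }i\ge1,\label{Ea}\\
\|x^{1+i-m}Bw\|_{\{\vr x\le2\}}&\le C\vr^{m-i-1}\|w\|_{X,\vr}&&\text{if }i\ge0,\label{Eb}\\
\|x^{i-m}Bw\|_{\{\vr x\ge1\}}&\le C\vr^{m-i}\|w\|_{\K^{m,-\gamma},\vr}&&\text{if }i\ge0.\label{Ec}
\end{align}
The commutator $[A,\omega_T]$ has order $m-1$ and is supported where $x\ge1/(2T)$. By \eqref{Ea}, the third term has order $\nu+\tau+m-1$. The fourth is a sum of terms $\omega_Tx^{|\alpha|-m}a_\alpha\eta^{\alpha-\alpha''}D_y^{\alpha''}v$ with $\alpha''\ne0$, so that $|\alpha|\ge1$. By \eqref{Ea} it has order $\nu+\tau+m-4\tau$.

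For the fifth, write $A(y,\eta)-A_\wedge(y,\eta)=xA'(y,\eta)$, where $A'$ has the same form as $A(y,\eta)$. On the support of $1-\omega_{\vr/2}$ we have $\vr x\ge1$ and $v=u$. So the fifth term equals
\[
\omega_{\vr/2}\,\omega_T\,xA'v+x\omega_T(1-\omega_{\vr/2})A'u .
\]
The first summand has order $\nu+\tau+m-1$ by \eqref{Eb}. We call the second $e_2$, and collect everything else in $e_1$. As $x\omega_T\le1/T$, the bound for $Te_2$ follows from \eqref{Ec} and the estimates for $u$.

In all these terms, $\eta$ enters only through $u$, $v$, $b$, polynomials, and cut-off functions of $\vr x$. The estimates for derivatives therefore follow by the Leibniz rule.
\end{proof}

To state the properties of the parametrix we need one more seminorm. Fix a finite subcover of the charts, and let $\eps_0>0$ be the smallest of the numbers $m/2-\gamma$. For $t\ge1$ let
\[
\mathfrak n_t(u)=\|u\|+\|(tx)^{-\eps_0}u\|+t^{-1}\|\partial_yu\|+\Bigl\|\frac{x\partial_xu}{1+tx}\Bigr\|+\Bigl\|\frac{\partial_zu}{1+tx}\Bigr\| .
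\]
The norms are those of $H$ over $x\le1/2$, summed over finitely many relatively compact coordinate balls that cover $Y$.

\begin{theorem}\label{Parametrix}
Let $A_\Dom$ be tame and $w$-elliptic with parameter in $\Lambda$, and assume {\upshape(R2)} in every chart. Let $\Dom_0\subset\Dom$ be the graph closure of the sum of $\Dom_{\min}$ and the spaces $\Core$. For large $\lambda\in\Lambda$ there are operators $Q(\lambda):H\to\Dom_0$ such that
\[
(A-\lambda)Q(\lambda)=1+R(\lambda),\qquad\|R(\lambda)\|_{\L(H)}\le1/2,
\]
and, with $t=|\lambda|^{1/m}$,
\begin{equation}\label{QEst}
t^m\|Q(\lambda)f\|+t^m\mathfrak n_t(Q(\lambda)f)+\|Q(\lambda)f\|_{x^{-m/2}H^m_b}\le C\|f\| .
\end{equation}
\end{theorem}

\begin{proof}
Fix a chart and $\chi\in C_c^\infty(U)$. Let $u=\chi(y)(A_\wedge(y,\eta)-\lambda)^{-1}$, where the inverse refers to the model domain, and take $W=H_\wedge$. The operator $\A_V^{-1}$ is smooth on the open set where it exists. By (R2), this set contains a compact set $\Gamma$ in which all points $(y,\eta,\lambda,\B_r(y,\eta))$ lie, for $y\in\supp\chi$, $(\eta,\lambda)\in\Sph$ and large $r$.

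Apply Lemma~\ref{Symbols} to $(\hat v,\hat\phi)=\chi\A_V^{-1}|_{H_\wedge}$. By \eqref{Hom} and \eqref{DomRescale}, near any point with $\vr=r$ the family $u$ is $r^{-m}$ times the family in that lemma, composed on the right with the constant unitary $\kappa_r^{-1}$. The decomposition \eqref{Decomp} is unique by Lemma~\ref{Cauchy}, so it does not depend on $r$. Thus $u$ satisfies the hypotheses of Proposition~\ref{Transfer} with $\nu=-m$, and $b$ has range in $\B_y$. That proposition and \eqref{CV} give
\begin{equation}\label{LocalPar}
\|(A-\lambda)\Op(\tilde u)-\omega_T\chi\|\le CT^{-1}+C_T|\lambda|^{-\tau/m}.
\end{equation}

We have $\tilde u\in S^{-m}(\K^{m,-\gamma})$. On $x\le1/2$, \eqref{Knorm} shows that the norm of $(x\partial_x)^j\partial_z^\alpha w$ is at most $C\vr^{j+|\alpha|}\|w\|_{\K^{m,-\gamma},\vr}$ for $j+|\alpha|\le m$. It follows that $B\#\tilde u\in S^0(H_\wedge)$ for every totally characteristic operator $B$ of order $m$. In the same way, using $t\le\vr$ and $(1+tx)^{-1}\le(\vr/t)(1+\vr x)^{-1}$, we find that $t^mB\#\tilde u$ is bounded in $S^0(H_\wedge)$ for each operator $B$ that occurs in $\mathfrak n_t$. By \eqref{CV}, $\Op(\tilde u)$ satisfies \eqref{QEst}.

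To see that $\Op(\tilde u)$ maps into $\Dom_0$, suppose first that the Fourier transform of $f$ lies in $C_c^\infty(\R^q;H_\wedge)$. Then $\phi=\Op(b)f\in C_c^\infty(U;\B)$, and
\[
\Op(\tilde u)f=\omega\E\phi+\omega_T\Op(v)f+\Op\bigl((\omega_\vr-\omega)\E\#b\bigr)f .
\]
The second term lies in $x^\gamma H^m_b$, and the third vanishes near the boundary. The sum lies in $\Dom_{\max}$ by \eqref{LocalPar}, hence in $\Core$. Such $f$ are dense, and $\Op(\tilde u)$ is bounded into $\Dom_{\max}$. This proves the claim.

Now take a partition of unity $\chi_i$ subordinate to the finite subcover. Let $J_i:H\to L^2(\R^q;H_\wedge)$ be restriction to the collar over the $i$th chart, followed by extension by zero. The standard parameter-dependent parametrix in the interior \cite[Section 9]{Shubin} gives operators $Q_{\rm int}(\lambda)$, whose ranges are supported in a fixed compact subset of the interior, with
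\[
\|Q_{\rm int}\|_{H\to H^k}=O(t^{k-m})\quad(0\le k\le m),\qquad
(A-\lambda)Q_{\rm int}=1-\omega_T+O(t^{-1}).
\]
Put $Q=Q_{\rm int}+\sum_i\Op(\tilde u_i)J_i$. By \eqref{LocalPar}, $\|R(\lambda)\|\le1/2$ if we first fix $T$ large and then take $|\lambda|$ large.
\end{proof}

\section{Resolvents}\label{sec-Res}

We call $\Lambda$ a \emph{sector of minimal growth} for $A_\Dom$ if $A_\Dom-\lambda$ is invertible for large $\lambda\in\Lambda$ and $\|(A_\Dom-\lambda)^{-1}\|_{\L(H)}=O(|\lambda|^{-1})$ there.

\begin{theorem}\label{Main}
Let $A$ be a $w$-elliptic wedge operator of order $m$, let $A_\Dom$ be a tame extension, and let $\Lambda$ be a closed sector. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\Dom\subset x^{-m/2}H^m_b(M)$, and $\Lambda$ is a sector of minimal growth for $A_\Dom$.
\item $A$ is $w$-elliptic with parameter in $\Lambda$, and the normal family satisfies the resolvent estimate {\upshape(R1)} in every chart.
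\item $A$ is $w$-elliptic with parameter in $\Lambda$, and the limit problems are invertible, that is, {\upshape(R2)} holds in every chart.
\end{enumerate}
If these conditions hold, then for large $\lambda\in\Lambda$
\begin{equation}\label{ResFormula}
(A_\Dom-\lambda)^{-1}=Q(\lambda)(1+R(\lambda))^{-1}
\end{equation}
with the operators of Theorem~\ref{Parametrix}. Moreover, $\Dom^*\subset x^{-m/2}H^m_b(M)$ and $\Dom=\Dom_0$, so that $A_\Dom$ is the only tame extension with the given boundary data.
\end{theorem}

For cone operators the inclusion in $(i)$ is automatic, and $(ii)\Rightarrow(i)$ is the main theorem of \cite{GKM2}. For normal boundary conditions on a smooth boundary, $(iii)$ is Agmon's condition.

\begin{proof}
Conditions $(ii)$ and $(iii)$ are equivalent by Proposition~\ref{RayEquiv}.

Assume that they hold. By Theorem~\ref{Parametrix}, $Q(\lambda)(1+R(\lambda))^{-1}$ is a right inverse of $A_\Dom-\lambda$. The adjoint of $A_\Dom$ is tame, and by \eqref{ModelAdjoint} it satisfies $(ii)$ in the conjugate sector. So $A_\Dom^*-\bar\lambda$ is surjective as well, and $A_\Dom-\lambda$ is injective. This proves \eqref{ResFormula}. In particular, $\Dom$ is the range of $Q(\lambda)$. Now $(i)$ and the remaining assertions follow from Theorem~\ref{Parametrix}, applied to $A_\Dom$ and to its adjoint.

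Conversely, assume $(i)$. By the closed graph theorem, $\Dom$ embeds continuously in $x^{-m/2}H^m_b$. Together with the resolvent estimate, this gives
\begin{equation}\label{Apriori}
|\lambda|\,\|f\|+\|f\|_{x^{-m/2}H^m_b}\le C\bigl(\|(A-\lambda)f\|+\|f\|\bigr)
\end{equation}
for all $f\in\Dom$ and all $\lambda\in\Lambda$. Insert $f=e^{it\varphi}\psi$, with $\psi$ compactly supported in the interior, replace $\lambda$ by $t^m\lambda$, and let $t\to\infty$. We find that the principal symbol satisfies $|\lambda||e|\le C|(\sigma(A)(\xi)-\lambda)e|$ over the interior, with the constant of \eqref{Apriori}. By continuity this holds on the whole wedge cotangent bundle. So $A$ is $w$-elliptic with parameter in $\Lambda$.

Next let \eqref{LimitSeq} converge to $(y_0,\eta_0,\lambda_0,V_0)$. We claim that the limit operator $\A_{V_0}$ is injective. Suppose that $(v_0,\phi_0)$ lies in its kernel, normalized so that $u_0=v_0+\omega\E_\wedge\phi_0$ has norm $1$ in $H_\wedge$. Choose a finite dimensional complement $W_0\subset H_\wedge$ of the range of $\A_{V_0}$. The operator
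\[
X\oplus V\oplus W_0\ni(v,\phi,w)\mapsto\A_V(v,\phi)-w\in X'
\]
is surjective at the limit point, hence nearby. So its kernels form a smooth bundle there. Let $(\hat v,\hat\phi,\hat w)$ be a smooth local section with value $(v_0,\phi_0,0)$ at the limit point.

Take $g\in C_c^\infty(\R^q)$ with $L^2$-norm $1$, and put $g_k(y)=g(\vr_k^{\delta_1}(y-y_k))$. By \eqref{PiEst}, the projection onto $\B_{\vr_k}(y,\eta_k)$ varies by $O(\vr_k^{\delta+\tau-\delta_1})=o(1)$ on the support of $g_k$. Hence the section, evaluated at $(y,\eta_k,\lambda_k,\B_{\vr_k}(y,\eta_k))$, tends to $(v_0,\phi_0,0)$ uniformly on that support. Let $u_k(y)$ be $g_k(y)$ times the family of Lemma~\ref{Symbols}, with $W=\C$ and $r=\vr_k$, at the point $(\vr_k\eta_k,\vr_k^m\lambda_k)$. Then
\[
\bigl(A_\wedge(y,\vr_k\eta_k)-\vr_k^m\lambda_k\bigr)u_k=\vr_k^mg_k\,\kappa_{\vr_k}\hat w .
\]
Each derivative of $g_k$ costs $\vr_k^{\delta_1}$, so the last assertion of Proposition~\ref{Transfer} applies with $\nu=0$. Fix $T$ and put
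\[
f_k=\vr_k^{q\delta_1/2}e^{i\vr_ky\cdot\eta_k}\tilde u_k .
\]
As in the proof of Theorem~\ref{Parametrix}, $f_k\in\Core\subset\Dom$. Since $\omega_{T/\vr_k}u_0\to u_0$ in $H_\wedge$, Proposition~\ref{Transfer} and integration in $y$ give
\begin{gather*}
\|f_k\|\to1,\qquad
\|\vr_k^{-m}D_{y_i}^mf_k-\eta_{k,i}^mf_k\|\to0\quad(1\le i\le q),\\
\limsup_k\vr_k^{-m}\|(A-\vr_k^m\lambda_k)f_k\|\le C/T,
\end{gather*}
with $C$ independent of $T$. Inserting $f_k$ in \eqref{Apriori} and dividing by $\vr_k^m$ yields $|\lambda_0|+\sum_i|\eta_{0,i}|^m\le C/T$ for every $T$. This contradicts $(\eta_0,\lambda_0)\in\Sph$, and proves the claim.

If $\lambda_0\ne0$, this argument needs only the first term on the left of \eqref{Apriori}. That part of the estimate also holds for $A_\Dom^*$. So the limit operators of the adjoint are injective at the points with $\lambda_0\ne0$.

Finally, $U\times\Sph\times\Gr$ is connected, so the index of $\A_V$ is a constant $\iota$ on it. By \eqref{ModelAdjoint}, the corresponding constant for the adjoint is $-\iota$. Since the Grassmannians are compact, both limit sets have points with $\lambda_0\ne0$. Injectivity there gives $\iota\le0$ and $-\iota\le0$. Thus every limit operator is injective of index $0$, which is (R2).
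\end{proof}

If the conditions hold with $\Lambda=\{\Re\lambda\le0\}$, then $-A_\Dom$ generates a holomorphic semigroup. We also obtain the basic facts of spectral theory. For cone operators, the completeness statement below is due to Krainer \cite{Krainer}.

\begin{corollary}\label{Weyl}
Assume that the conditions of Theorem~\ref{Main} hold for some ray. Then $A_\Dom$ has compact resolvent, and the number $N(t)$ of eigenvalues of $(A_\Dom^*A_\Dom)^{1/2}$ in $[0,t^m]$ satisfies
\[
\lim_{t\to\infty}\frac{N(t)}{t^n}=C_A:=\frac1{(2\pi)^n}\int_{T^*(M\minus\partial M)}\#\{\text{singular values of }\sigma(A)\text{ in }[0,1]\}.
\]
If the conditions hold for finitely many rays that divide $\C$ into sectors of opening less than $\pi m/n$, then the generalized eigenfunctions of $A_\Dom$ are complete in $H$.
\end{corollary}

\begin{proof}
By \eqref{ResFormula} and \eqref{QEst}, for large $t$,
\begin{equation}\label{NtEst}
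\mathfrak n_t(u)\le C(t^{-m}\|Au\|+\|u\|),\qquad u\in\Dom .
\end{equation}
The weight $x^{-\eps_0}$ in $\mathfrak n_t$ and interior regularity show that $\Dom$ embeds compactly in $H$. The constant $C_A$ is finite, because a wedge metric has finite volume. Let $M_s$ be the complement of $\{x<s\}$. The classical Weyl law \cite{BirSol} for the Dirichlet problem of $A^\star A$ on $M_s$, together with the min-max principle, gives $\liminf N(t)/t^n\ge C_A$ as $s\to0$.

For the upper bound, let $\mathcal V$ be the spectral subspace of dimension $N(t)$. On it, $\|Au\|\le t^m\|u\|$ and $\mathfrak n_t(u)\le C\|u\|$. Fix small $s,\theta>0$. We cover $\{x\le s\}$, with bounded overlap, by cells of two kinds. There are $O(t^q)$ cells of the form $\{x\le1/t\}\times\wp^{-1}(\text{ball of radius }1/t)$. There are $O(s^{n-q}t^n)$ balls in $\{x\ge1/(2t)\}$ whose radius in a wedge metric is comparable to $1/t$.

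Rescale each cell to unit size. The part of $\mathfrak n_t$ over the cell becomes a norm whose unit ball is precompact in $L^2$, uniformly in the cell and in $t$. So there is a number $k(\theta)$ such that, under $k(\theta)$ linear conditions, the $L^2$-norm over the cell is at most $\theta$ times this norm. We obtain a subspace $\mathcal V'\subset\mathcal V$, of codimension at most $Ck(\theta)(t^q+s^{n-q}t^n)$, on which $\|u\|_{\{x\le s\}}\le C\theta\|u\|$.

Let $\chi=1-\omega_{1/s}$. For $u\in\mathcal V'$ we have $\|\chi u\|\ge(1-C\theta)\|u\|$, and by interior ellipticity $\|A\chi u\|\le(t^m+C_st^{m-1})\|u\|$. Comparing with the Dirichlet problem on $M_{s/4}$, and using $q<n$, we get
\[
\limsup N(t)/t^n\le(1+C\theta)C_A+Ck(\theta)s^{n-q}.
\]
Let $s\to0$ and then $\theta\to0$.

It follows that the resolvent belongs to the Schatten class of every order $p>n/m$. Completeness is then a consequence of \cite[Corollary XI.9.31]{DS}: a densely defined operator with resolvent in that class has complete generalized eigenvectors if the resolvent is polynomially bounded on rays that divide the plane into sectors of opening less than $\pi/p$.
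\end{proof}

We close with two boundary conditions that are not dilation invariant. In both, $Z$ is a point, $q\ge1$, and $A$ is a scalar operator of second order with positive principal symbol that equals
\[
x^{-2}\bigl(-(x\partial_x)^2+\nu(y)^2\bigr)+\Delta_Y
\]
near the boundary, with $\Delta_Y\ge0$. The roots are $\pm\nu(y)$, and we assume that $|\Re\nu|<1$. Since $P_1=0$, we can take $\E_1=0$, and then $L_\vr=1$. For a smooth function $a$ let $\B^\circ$ be spanned by $a(y)x^{-\nu}+x^\nu$. Then $\kappa_\vr^{-1}\B^\circ$ is spanned by $hx^{-\nu}+x^\nu$ with $h=a\vr^{2\nu}$.

Let $\Lambda$ be disjoint from $(0,\infty)$, and put $k=(|\eta|^2-\lambda)^{1/2}$ with $\Re k>0$. The kernel of $A_\wedge-\lambda$ in $H_\wedge$ is spanned by the Bessel function $K_\nu(kx)$. Its Cauchy data are proportional to $h_0x^{-\nu}+x^\nu$, where
\[
h_0=\frac{\Gamma(\nu)}{\Gamma(-\nu)}\Bigl(\frac k2\Bigr)^{-2\nu}.
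\]
The adjoint has the same form. So (R2) says that $h_0$ is not a limit value of $h$.

\begin{example}
Let $0<\nu(y)<1$ and $a\ge0$, with no condition on the zero set of $a$. For $\max\nu<\delta<1$ we have $|\partial_y^\alpha h|\le C\vr^{\delta|\alpha|}(1+h)$. This is clear for $|\alpha|\ge2$, and for $|\alpha|=1$ it follows from $|\nabla a|\le C\sqrt a$. So $\B^\circ$ is tame by Lemma~\ref{Proj}$(i)$. The limit values of $h$ lie in $[0,\infty]$, whereas $h_0$ does not, because $\Gamma(-\nu)<0$ and $|\arg k^{2\nu}|<\pi$. Hence Theorem~\ref{Main} applies in every such sector $\Lambda$. For $\nu\equiv1/2$ this is the degenerate Robin problem studied by Taira \cite{Taira}; see also \cite{KS}.
\end{example}

\begin{example}
Let $\nu=i\mu(y)$ with $\mu>0$, and let $a$ be complex valued. Then $\B^\circ$ is tame by Proposition~\ref{Existence}. The limit values of $h$ at $y$ fill the circle $|h|=|a(y)|$, and $|h_0|=e^{\mu\arg(|\eta|^2-\lambda)}$. So for $|\vartheta|<\pi$, the ray through $-e^{i\vartheta}$ satisfies the conditions of Theorem~\ref{Main} if and only if $|a(y)|\ne e^{\mu(y)\vartheta'}$ for all $y$ and all $\vartheta'$ in the closed interval between $0$ and $\vartheta$.
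\end{example}

\appendix

\section{A boundary condition that is not tame}

We show that the implication $(ii)\Rightarrow(i)$ of Theorem~\ref{Main} fails if $\delta=1$ is admitted. The example is a variant of the Robin problems with a real coefficient that has a simple zero, for which self-adjointness is lost \cite{MR,NP}.

Let $A=-\partial_x^2-\partial_y^2$ act in $L^2$ of the flat cylinder $M=[0,1]\times S^1$. Let $a$ be a smooth, purely imaginary function on $\partial M$ that equals $-2iy$ near the point $(x,y)=(0,0)$. Let $\Dom$ be the graph closure of
\[
\Core_a=\{u\in C^\infty(M):u+a\,\partial_nu=0\text{ on }\partial M\},
\]
where $\partial_n$ is the outer normal derivative. The boundary condition is the smooth subbundle of Cauchy data spanned by $a+x$. Its dilate is spanned by $\vr a+x$, so the estimates of Definition~\ref{TameBundle} hold with $\delta=1$. The two inclusions of Definition~\ref{TameExt} hold by Green's formula.

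\begin{proposition}
Condition $(ii)$ of Theorem~\ref{Main} holds for the negative real axis, but every negative number belongs to the spectrum of $A_\Dom$.
\end{proposition}

\begin{proof}
Since $a$ is imaginary, the operator $-\partial_x^2$ on the half-line with the condition $u(0)=a(y)u'(0)$ is accretive, and so is its adjoint. Hence $\|(A_\wedge(y,\eta)+t)^{-1}\|\le(\eta^2+t)^{-1}$ for $t\ge0$ and $(\eta,t)\ne0$. This is (R1).

Put $\zeta=y+ix$, let $\chi$ be a cut-off function with small support that equals $1$ near $0$, and let
\[
u_0=\chi(|\zeta|)\zeta^{1/2},\qquad v_0=\chi(|\zeta|)\zeta^{-1/2}.
\]
Both functions belong to $\Dom_{\max}$. On the boundary, away from $\zeta=0$, they satisfy $u_0+a\partial_nu_0=0$ and $v_0+\bar a\partial_nv_0=0$. We apply Green's formula outside the half disc $|\zeta|<r$ and let $r\to0$.

If $u\in\Core_a$, then $u$ vanishes at $\zeta=0$, so the term on the semicircle is $O(r^{1/2})$ and $[u,v_0]_A=0$. For $u_0$ and $v_0$, that term is $\pm\int_0^\pi e^{i\theta}d\theta\ne0$. Therefore $u_0\notin\Dom$.

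For $u\in\Core_a+\C u_0$, the same integration by parts gives $\Re(Au,u)=\|\nabla u\|^2\ge0$. So for $t>0$ the operator $A+t$ is injective on the closure $\Dom+\C u_0$. Consequently $(A+t)u_0$ is not in the range of $A_\Dom+t$.
\end{proof}

\end{document}
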